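\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Open Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The sharp blowup threshold for the Cluster-Cluster model in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Cluster-Cluster model, a cluster of size $m$ attempts random walk steps at rate $m^{-\alpha}$, and every blocked step causes a merger. We prove that for every $d\ge2$ and every density $p\in(0,1)$, all stationary and ergodic starting configurations blow up in finite time if and only if $\alpha\le-1-1/d$. Berger, Procaccia, Schmid and Sharon had obtained blowup for $\alpha<-1-2/d$ and examples without blowup for $\alpha>-1$.
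\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}
Cluster-cluster aggregation goes back to Meakin \cite{Meakin} and to Kolb, Botet and Jullien \cite{KBJ}. Berger, Procaccia, Schmid and Sharon \cite{BPSS} studied it on $\Z^d$ and asked when the acceleration of large clusters creates an infinite cluster in finite time. For $d\ge2$ and density $p<1$, their Theorem 2(3) gives such a blowup from every stationary and ergodic configuration when $\alpha<-1-2/d$. Their Theorem 4 concerns examples without blowup for $\alpha>-1$. We improve both bounds until they meet, and we settle the critical case.

\subsection{Definition of the model}
A configuration is a forest in $\Z^d$ with finite components, called clusters. Its vertices are called particles. A cluster $\cC$ rings at rate $|\cC|^{-\alpha}$ and then picks a uniform unit vector $\xi$. If $\cC+\xi$ meets no other cluster, then $\cC$ is translated by $\xi$. Otherwise the step is \emph{blocked}: nothing moves, and an edge joins $\cC$ to one of the blocking clusters. In \cite{BPSS} this edge is chosen uniformly. The rule for choosing it plays no role here.

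We label particles by their initial sites, and write $Z_a(t)$ and $\cC_a(t)$ for the position and the cluster of particle $a$. The density is the probability $p$ that the origin is occupied. As in the arguments of \cite{BPSS}, a process started from a stationary configuration is understood to be translation invariant in law.

\begin{definition}
A \emph{solution} on $[0,T]$ is a translation invariant process following these rules in which all clusters $\cC_a(T)$ are almost surely finite. A starting configuration \emph{blows up by time $T$} if it admits no solution on $[0,T]$. It has \emph{no blowup} if it admits a solution for all times.
\end{definition}

\subsection{Main results}
The first result gives blowup, with a bound on the time that is uniform in the starting configuration.

\begin{theorem}\label{thm:blow}
Let $d\ge2$, $p\in(0,1]$ and $\alpha\le-1-1/d$. Every stationary starting configuration of density $p$ blows up by time $Cp^{-1-2/d}$, where $C=C(d)$.
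\end{theorem}

The second result shows that this range of $\alpha$ cannot be enlarged.

\begin{theorem}\label{thm:noblow}
Let $d\ge2$, $p\in(0,1)$ and $\alpha>-1-1/d$. There is a stationary and ergodic starting configuration of density $p$ with no blowup.
\end{theorem}

The lower critical value $\alpha^-_{c,p}$ of \cite{BPSS} is the infimum of those $\alpha$ for which some stationary and ergodic configuration of density $p$ has no blowup.

\begin{corollary}
For all $d\ge2$ and $p\in(0,1)$ we have $\alpha^-_{c,p}=-1-1/d$, and the infimum is not attained.
\end{corollary}

This corrects the value $0$ stated for $\alpha^-_{c,p}$ in \cite[Corollary 1.1]{BPSS}.

\subsection{Related work}
The exponent has a simple interpretation. A cluster of size $r^d$ can be blocked about $r^d$ times before it doubles, and confining a random walk to a box of side $r$ costs one blocked step in $r$. So the cluster might be kept away from its neighbours for $r^{d+1}$ steps. The same count appears for once-reinforced random walk, where Bou-Rabee and Peres \cite{BP} proved that the expected time to cross $m$ distinct edges is $O(m^{1+1/d})$. Our proof of Theorem \ref{thm:blow} is different, since here all obstacles move. It uses dyadic scales as in \cite{BPSS}, and a pair potential in the spirit of Hammond and Rezakhanlou \cite{HR}. For $d=1$ the formula $-1-1/d$ gives $-2$, the value at which the growth exponent $1/(\alpha+2)$ of Berger, Procaccia and Sharon \cite{BPS} diverges.

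The difficulty in Theorem \ref{thm:noblow} is that every obstacle sticks to the cluster that it blocks. The resulting bump tends to hit the next obstacle, and may grow into a long finger. We prevent this with the convexity idea behind Behrend's progression-free sets \cite{Behrend}, in a torus form related to \cite{GW}. The use of nested obstructions on increasing scales, together with the Borel--Cantelli lemma, follows \cite[Section 6]{BPSS}.

\subsection{Open Problems}
Our results leave the following questions open.

\begin{problem}
For $p<1$, which $\alpha\in(-1-1/d,0)$ give blowup from i.i.d.\ site percolation?
\end{problem}

\begin{problem}
For $p<1$, which $\alpha$ give immediate blowup from every stationary and ergodic configuration?
\end{problem}

\subsection{Organization of the paper}
Section \ref{sec:blow} proves Theorem \ref{thm:blow}. Section \ref{sec:walk} contains estimates for a perturbed reflected walk. In Section \ref{sec:barrier} we confine a cluster with a single layer of obstacles, and in Section \ref{sec:brake} we show how to renew this layer many times. Section \ref{sec:start} proves Theorem \ref{thm:noblow}.

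Distances are measured in the maximum norm, and the radius of a cube is half its side. The constants $c,C$ may change from line to line. We omit integer roundings where they are harmless.

\section{The blowup regime}\label{sec:blow}

Let $\beta=-\alpha\ge1+1/d$, and suppose that a solution exists on $[0,T]$. In this section constants depend only on $d$. We use the mass transport principle \cite[Chapter 8]{LP}: if $h\ge0$ has a diagonally invariant law, then $\sum_b\E h(0,b)=\sum_a\E h(a,0)$. Quantities involving a label that carries no particle are zero.

The \emph{scale} of particle $a$ is $n_a(t)=\lfloor\log_2|\cC_a(t)|\rfloor$. Let $A\ge1$ and $R_n=A2^{n/d}$. Put
\[
g_n(x)=\int_0^\infty e^{-s/R_n^2}p_s(x)\,ds,
\]
where $p_s$ is the kernel of rate one simple random walk, with generator $\Delta$. Then $\Delta g_n=R_n^{-2}g_n$ away from $0$. Standard heat kernel bounds \cite{LL} give, for unit vectors $e$,
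\begin{equation}\label{eq:g}
\sum_xg_n(x)=R_n^2,\qquad \sum_x|g_n(x+e)-g_n(x)|\le CR_n,\qquad \min_{|x|\le R_n}g_n(x)\ge cR_n^{2-d}.
\end{equation}
Call the pair $(a,b)$ \emph{$n$-active} if $n_b\le n_a=n$ and $\cC_a\ne\cC_b$. Define
\[
f^n_{ab}(t)=\one\{(a,b)\text{ is $n$-active at time }t\}\,g_n(Z_b(t)-Z_a(t)),
\qquad
\psi_n(t)=R_n^{-2}\sum_b\E f^n_{0b}(t).
\]

\begin{lemma}\label{lem:upper}
We have $\sum_n\int_0^T\psi_n(t)\,dt\le CpA^2$.
\end{lemma}

\begin{proof}
Fix $n,a,b$. At each ring of $\cC_a$ or $\cC_b$ while the pair is $n$-active, let $D$ be the change that the attempted step would cause in $g_n(Z_b-Z_a)$. The function $f^n_{ab}$ changes by $D$ at unblocked rings, increases when the pair becomes active, and drops to zero when the pair is deactivated. Hence
\begin{equation}\label{eq:path}
\sum_{\text{rings}}D\le f^n_{ab}(T)+\sum_{\text{blocked rings}}|D|+\sum_{\text{deactivations}}g_n(Z_b-Z_a).
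\end{equation}
The rates of an $n$-active pair are bounded, and $Z_a\ne Z_b$. So the left side has expectation
\[
\E\int_0^T\bigl(|\cC_a|^\beta+|\cC_b|^\beta\bigr)R_n^{-2}f^n_{ab}\,dt\ge2^{n\beta}R_n^{-2}\,\E\int_0^Tf^n_{ab}\,dt.
\]

Take $a=0$ and sum over $b$. We charge each term on the right of \eqref{eq:path} to one of the two particles, and use mass transport to sum over its partners. The partners occupy distinct sites, so \eqref{eq:g} applies. The first term contributes at most $pR_n^2$. A blocked ring costs each particle of the ringing cluster at most $CR_n$.

At a deactivation, one of the two particles reaches a scale $\ge n$, or a scale $\ge n+1$, for the first time. Indeed, if $\cC_a$ and $\cC_b$ merge into a cluster of scale $n$, then $b$ had scale less than $n$. So deactivations cost each particle at most $CR_n^2$.

Let $B_n$ be the expected number of blocked rings of $\cC_0$ while $n_0\le n$. We have shown that
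\[
\int_0^T\psi_n\,dt\le C2^{-n\beta}(pR_n^2+R_nB_n)\le CpA^22^{-n(1-1/d)}+CA2^{-n}B_n.
\]
It remains to note that
\[
\sum_n2^{-n}B_n\le4\,\E\sum_{\text{blocked rings of }\cC_0}\frac1{|\cC_0|}\le4p,
\]
where sizes are taken just before the ring. For the last inequality, call the lexicographically smallest label in a cluster its leader. Each merger deposes one leader. Let that particle send unit mass, split equally, to the particles of the ringing cluster. No particle is deposed twice, so mass transport gives the bound.
\end{proof}

The matching lower bound is a Vitali covering argument.

\begin{lemma}\label{lem:lower}
If $A=C_0p^{-1/d}$ with $C_0=C_0(d)$ large, then $\sum_n\psi_n(t)\ge cp^2$ for every $t\le T$.
\end{lemma}

\begin{proof}
Call a particle $a$ \emph{lonely} if at most $4\cdot2^{n_a}$ particles $b$ with $n_b\le n_a$ lie within distance $R_{n_a}$ of it. Consider the lonely particles of scale at most $m$ in a large box. Go through them in order of decreasing scale. Select a particle unless it lies within $R_{n_a}$ of a previously selected particle $a$.

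The balls of radii $R_{n_a}/2$ about the selected particles are disjoint. Each selected particle accounts for at most $4\cdot2^{n_a}=4A^{-d}R_{n_a}^d$ lonely particles. Letting the box grow, and then $m\to\infty$, shows that lonely particles have density at most $CA^{-d}\le p/2$.

By mass transport the density of particles at time $t$ is $p$, and all of them have finite scale. If $a$ has scale $n$ and is not lonely, it has at least $2^{n+1}$ $n$-active partners within distance $R_n$. Then \eqref{eq:g} gives $R_n^{-2}\sum_bf^n_{ab}\ge cA^{-d}$. Thus $\sum_n\psi_n\ge cpA^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
The two lemmas give $cp^2T\le Cp^{1-2/d}$.
\end{proof}

\section{Walks in a cube with rough walls}\label{sec:walk}

For the rest of the paper fix $\alpha>-1-1/d$, a number $\beta\in(1,1+1/d)$ with $\beta\ge-\alpha$, and a time horizon $t$. A cluster of size $m$ then rings at rate at most $m^\beta$. None of our constructions depends on $t$.

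Let $L$ be large and $\ell=\lceil\log^2L\rceil$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(L^{-m})$ for every $m$, when $t$ and all exponents are fixed. We freely intersect polynomially many such events.

A \emph{walk} $X$ is driven by directions $\xi_1,\xi_2,\dots$, each uniform given the past. Its $n$th increment is $\xi_n$, or $0$ if that step is blocked. Let $W$ denote the partial sums of the $\xi_n$. In $n$ steps, $W$ moves by at most $\sqrt{n\ell}$ w.o.p.

A \emph{climb of size $R$} is a run of $R^2$ steps during which each coordinate of $W$ gains at least $10R$ and never drops more than $R/(100d)$ below its running maximum. By Donsker's theorem, a given run is a climb with probability at least $c(d)>0$ when $R$ is large.

Fix $\delta>0$, and let $L^\delta\le w\le L^{1/2}$, $\sigma=w^{1-\delta}$ and $q=\sqrt{\sigma w}$. Let $\Lambda$ be a cube with vertices in $w\Z^d$ and side in $[2L,4L]$. Denote its largest and smallest corners by $u^+$ and $u^-$.

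\begin{definition}
A walk in $\Lambda$ is \emph{admissible} if a step $\xi=\pm e_i$ is blocked only when
\begin{itemize}
\item[(a)] $X$ is within $\sigma$ of the face with outer normal $\xi$, or
\item[(b)] $X$ is within $\sigma$ of $\partial\Lambda$, and $X^i$ is within $\sigma$ of $w(\Z+\frac12)$.
\end{itemize}
The \emph{reflected walk} is blocked exactly when it tries to leave $\Lambda$.
\end{definition}

Subject to (a) and (b), the blocking may depend arbitrarily on the past. In particular, the estimates below also hold conditionally at stopping times. A walk that is admissible only up to a stopping time is continued as a reflected walk.

\begin{lemma}\label{lem:window}
Let $X$ be admissible, and let $Y$ be the reflected walk with the same start and directions. Then w.o.p.\ $|X_n-Y_n|\le qL^{-c}$ for all $n\le q^2$.
\end{lemma}

\begin{proof}
Coordinate $i$ can be blocked only inside certain intervals of length at most $2\sigma$, which are at least $w/3$ apart. So while $W$ oscillates by at most $m<w/10$, the walk $X$ oscillates by at most $2m+3\sigma$. Call the set of points satisfying (b) for some $i$ the \emph{ridge}. A step from outside the ridge cannot raise $|X^i-Y^i|$ above the maximum of $\sigma$ and its previous value.

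Let $\sigma'=q^{1-\theta}$, with $\theta>0$ small. An \emph{episode} begins when $X$ is on the ridge, and ends when $X$ is at distance $\sigma'$ from $\partial\Lambda$. Steps pointing away from a face within distance $w/4$ are never blocked. So an episode is ended by any climb of size $\sigma'$, with the coordinates oriented away from the nearest faces. Hence w.o.p.\ each episode lasts at most $\sigma'^2\ell$ steps and changes $X-Y$ by at most $C\sigma'\ell$.

At the end of an episode, start a new reflected walk from the position of $X$. It stays within $\sigma$ of $X$ until the next episode. For that episode to begin, the new walk must come within $3\sigma$ of a plane of codimension two, namely the intersection of a face with a hyperplane on which some $x_i\in w(\Z+\frac12)$. Only $O(1)$ such planes are within distance $q\ell$, and all are at distance at least $\sigma'$. By the annulus estimate for planar random walk \cite{LL}, this happens within $q^2$ steps with probability at most
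\[
C\,\frac{\log(q\ell/\sigma')}{\log(q/\sigma)}+o(1)\le\frac12,
\]
if $\theta$ is small. So w.o.p.\ there are at most $\ell$ episodes, and $|X-Y|\le C\sigma'\ell^2$.
\end{proof}

Put $T_0=L^dq^{2-d}\ell^2$. Let $\tau$ be the first time at which $X$ is within $2q$ of $u^+$ or $u^-$. Let $E^\pm$ be the event that $\tau\le T_0$ and $X_\tau$ is within $2q$ of $u^\pm$.

\begin{lemma}\label{lem:walk}
Every admissible walk has the following properties when $L$ is large.
\begin{enumerate}
\item For each $u\in\Lambda$, w.o.p.\ at most $w^d$ of the first $T_0$ steps are blocked within $4w$ of $u$.
\item $\PP(\tau>T_0)\le1/\ell$.
\item If $X_0$ is at distance at least $w/2$ from both $u^+$ and $u^-$, then each of $E^+$, $E^-$ and $\{\tau>(L/w)^d\}$ has probability at least $1/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the kernel of the reflected walk and $B_u=\{x\in\Lambda:|x-u|\le q\}$. Let $G_u$ be the solution with mean zero of
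\[
(P-I)G_u=|B_u|/|\Lambda|-\one_{B_u}.
\]
Unfolding the reflections expresses $G_u$ through the mean zero Green function of a torus of side of order $L$. We use the standard estimates for the latter, which follow from the local limit theorem \cite{LL}. Its gradient is $O((1+|x|)^{1-d})$. For $d\ge3$ it is the Green function of $\Z^d$ up to $O(L^{2-d})$, and for $d=2$ it is $\frac2\pi\log\frac L{1+|x|}+O(1)$. Summing over $B_u$ gives
\begin{equation}\label{eq:G}
|G_u|\le Cq^2\log L,\qquad|\nabla G_u(x)|\le Cq\,(1+|x-u|/q)^{1-d}.
\end{equation}
It also gives, for both functions $F=G_{u^+}\pm G_{u^-}$,
\begin{equation}\label{eq:gap}
F(x)-F(x')\ge cq^2\qquad\text{if }|x-u^+|\le3q\text{ and }|x'-u^+|,|x'-u^-|\ge w/2.
\end{equation}

Whenever $X$ is within $\sigma$ of $\partial\Lambda$ and no window is open, open a \emph{window} of $q^2$ steps. No step outside the windows is blocked. Let $X'$ equal $X$ outside the windows, and follow the reflected walk of Lemma \ref{lem:window} inside each window. Then $X'$ is a reflected walk with one extra jump at the end of each window. With overwhelming probability this jump has size at most $qL^{-c}$ and occurs within $q\ell$ of the point where the window opened.

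Let $M$ be the maximum over $u$ of the expected number of windows opened by time $T_0$ within $q/2$ of $u$. Cover the $\sigma$-neighbourhood of $\partial\Lambda$ by balls of radius $q/2$ with bounded overlap. The sum of $(1+|x-u|/q)^{1-d}$ over their centres $x$ is $O(\log L)$. So by \eqref{eq:G}, every stopping time $\tau'\le T_0+q^2$ satisfies
\begin{equation}\label{eq:dynkin}
\E G_u(X'_{\tau'})-G_u(X_0)=\E\sum_{n<\tau'}\Bigl(\frac{|B_u|}{|\Lambda|}-\one_{B_u}(X'_n)\Bigr)+O\bigl(L^{-c}q^2(M+1)\bigr).
\end{equation}
In a window opened within $q/2$ of $u$, the walk $X'$ spends expected time at least $cq^2$ in $B_u$. Taking $\tau'=T_0+q^2$ gives $cM\le C\ell^2+o(M+1)$. Hence $M\le C\ell^2$, and the error in \eqref{eq:dynkin} is $o(q^2)$.

The number of blocked steps in (1) therefore has expectation at most $Cq^2M(w/q)^{d-1}\le w^dL^{-c}$. This bound holds from every stopping time, so repeated use of Markov's inequality proves (1).

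Before $\tau$, w.o.p.\ $X'$ avoids $B_{u^+}$ and $B_{u^-}$. So \eqref{eq:G} and \eqref{eq:dynkin} give $\E(\tau\wedge T_0)\le CL^dq^{2-d}\log L$, which proves (2).

For (3), apply \eqref{eq:dynkin} to $G_{u^+}-G_{u^-}$ at time $\tau\wedge T_0$. The expected increment is $o(q^2)$. By \eqref{eq:gap} the increment is at least $cq^2$ on $E^+$, up to a negligible event, and it is always at least $-Cq^2\log L$. Thus $1-\PP(E^+)\ge c/\log L$, and (2) gives $\PP(E^-)\ge1/\ell$. The bound for $E^+$ is symmetric. The same argument for $G_{u^+}+G_{u^-}$ at time $\tau\wedge(L/w)^d$ gives the last bound.
\end{proof}

\section{Barriers and anchors}\label{sec:barrier}

We specify clusters by their vertex sets, choosing any spanning tree. A \emph{hollow cube} is the boundary of a lattice cube, and a \emph{grain} is a cluster of one particle.

With overwhelming probability, a grain moves by at most $\ell$ before time $t$, as long as it has not merged. We work on this event from now on. A grain is \emph{quiet} if its own clock does not ring by time $t$. Grains are quiet independently with probability $e^{-t}$, and a quiet grain can be absorbed only by blocking a step of another cluster.

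\subsection{A function of Behrend type}

\begin{lemma}\label{lem:behrend}
Let $L$ be large and $h=\exp(C\sqrt{\log L})$, with $C=C(d)$ large. There are a $1$-Lipschitz function $\varphi:\mathbb R^{d-1}\to[0,h]$ and a partition of $[-L,0]^{d-1}\cap\Z^{d-1}$ into at most $h$ classes, such that distinct $z,z'$ in the same class satisfy $|z-z'|\ge100$ and
\[
\frac{\varphi(z)+\varphi(z')}2\ge\varphi\Bigl(\frac{z+z'}2\Bigr)+10.
\]
\end{lemma}

\begin{proof}
Let $B=\lceil\exp\sqrt{\log L}\rceil$ and $b_j=B^{j+3}$. Let $k$ be minimal with $b_k\ge2L$. Using Euclidean distance, put
\[
\varphi(x)=160B^2\sum_{j=0}^k\operatorname{dist}(x/b_j,\Z^{d-1})^2.
\]
This function is at most $h$, and its Lipschitz constant is $O(1/B)$. Write $z/b_j=n_j+\phi_j$, with $n_j$ a nearest lattice point. Classify $z$ by its residue modulo $b_0$ and by the residues of all the $n_j$ modulo $2$. There are at most $h$ classes.

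For $z,z'$ in the same class, $(n_j+n'_j)/2$ is a lattice point. So the parallelogram law gives
\[
\frac{\varphi(z)+\varphi(z')}2-\varphi\Bigl(\frac{z+z'}2\Bigr)\ge40B^2\sum_j\|\phi_j-\phi'_j\|_2^2.
\]
If $z\ne z'$, then $|z-z'|\ge b_0$. Take the least $j$ with $|z-z'|\le b_j/2$. Then $|n_j-n'_j|<2$, so $n_j=n'_j$. Hence $|\phi_j-\phi'_j|=|z-z'|/b_j\ge1/(2B)$.
\end{proof}

\subsection{Barriers}
We now confine the displacement $X$ of a cluster, the \emph{carrier}, to $\Lambda$. Put $H=2h\ell=L^{o(1)}$. Consider the face with outer normal $e_d$, and call this direction up. Write $X=u^++(v,y)$, so that $v\in[-4L,0]^{d-1}$ and $y\le0$ in $\Lambda$.

Fix a class from Lemma \ref{lem:behrend}. A \emph{screen} for this class has one grain and one solid \emph{block} for each $z$ in the class with $|z|\le4L/w$. The blocks are part of the carrier. In suitably centred coordinates, and with the carrier placed at $X=u^+$,
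\begin{align*}
\text{grain $z$ starts at }&\ \bigl(wz/2,\ \ell\varphi(z)/2-H\bigr),\\
\text{block $z$ is }&\ \{x':|x'+wz/2|\le3w/2\}\times[-2H,\,-\ell\varphi(z)/2].
\end{align*}
Each block may be shifted horizontally by at most $\sigma/2$. All other parts of the carrier within distance $10L$ of these grains must have height at most $-2H$.

Screens for the other faces are obtained by permuting the coordinates and by the reflection $x\mapsto-x$. A \emph{barrier of multiplicity $J$} consists of $J$ separate screens for every face and every class. It is \emph{intact} as long as, for every face and every $z$, at least one of the $J$ grains with index $z$ is unabsorbed.

\begin{lemma}\label{lem:barrier}
Suppose $X$ starts in $\Lambda$ at distance more than $2H$ from the boundary. While the barrier is intact, $X$ stays in $\Lambda$. A grain $z$ of the top face can touch only block $z$ of its screen, and only when $X$ is within $4w$ of $u^++(wz,0)$. The same holds for the other faces. Every step blocked by a grain satisfies \textup{(b)}, or satisfies \textup{(a)} with $2H$ in place of $\sigma$.
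\end{lemma}

\begin{proof}
We argue by induction over the transitions, treating each face separately. Let $z''$ be a lattice point nearest to $v/w$. Block $z''$ cannot overlap an unabsorbed grain $z''$, so
\begin{equation}\label{eq:profile}
y<\ell\varphi(z'')-H+2\ell<-1.
\end{equation}
This keeps $X$ away from the face. It also keeps the grains away from all parts of the carrier other than the blocks and the grains stuck to them.

Suppose block $z$, or grain $z$ stuck to it, were adjacent to a grain $z'\ne z$ of the same screen. Then
\[
|v-w(z+z')/2|\le2w\qquad\text{and}\qquad y\ge\ell\,\frac{\varphi(z)+\varphi(z')}2-H-2\ell.
\]
The first inequality gives $|z''-(z+z')/2|\le3$. By Lemma \ref{lem:behrend}, the second then gives $y\ge\ell\varphi(z'')-H+5\ell$, contradicting \eqref{eq:profile}.

Finally, block $z$ touches grain $z$ only if $y\ge-2H$ and $|v-wz|\le2w$. A downward step is never blocked by this grain. A step $\pm e_i$ with $i<d$ is blocked by it only if $v_i$ is within $\sigma$ of $wz_i\pm3w/2$.
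\end{proof}

\subsection{Anchors}
One barrier is not enough for Theorem \ref{thm:noblow}. It does, however, keep in place the small parts from which we shall build further barriers.

\begin{lemma}\label{lem:anchor}
There is $\gamma\in(0,1)$ with the following property. Let $\rho$ be a large power of two and $\mu=\rho^{d+\gamma}$. There is a configuration of at most $\mu$ particles, called an \emph{anchor}, consisting of a straight connected row of hollow cubes of side $30\rho$, with blocks attached inside them and with grains in their interiors. If the row is part of a cluster of size $O(\mu)$, then w.o.p.\ this cluster stays within $\rho$ of its initial position until time $t$, or until it merges with something other than these grains.
\end{lemma}

\begin{proof}
Since $d(\beta-1)<1$, we can choose $\gamma,\eta\in(0,1)$ with
\[
(d+\gamma)(\beta-1)+(2d+1)\eta<1.
\]
Take $L=\rho$ and $\Lambda=[-\rho,\rho]^d$, and let $w$ be a power of two of order $\rho^\eta$. Use a barrier of multiplicity $J=\lceil w^{2d}\mu^\beta\rho^{-d}\rceil$. Put each screen in its own hollow cube, with its blocks standing on one wall. The number of particles is at most
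\[
ChJH\rho^{d-1}\le w^{2d+1}\mu^\beta/\rho\le\mu.
\]
With overwhelming probability the carrier makes at most $\ell\mu^\beta$ steps by time $t$. By Lemma \ref{lem:barrier} its walk is admissible while the barrier is intact. By Lemma \ref{lem:walk}(1), for each face and each $z$ at most $2w^{2d-2}\mu^\beta\rho^{-d}$ of these steps absorb a grain $z$. There are w.o.p.\ at least $e^{-t}J/2$ quiet grains $z$, so the barrier stays intact.
\end{proof}

Since the cubes are closed, all grains of an anchor are absorbed before it has moved by $40\rho$.

\section{Renewing the barrier}\label{sec:brake}

The following proposition is the main step towards Theorem \ref{thm:noblow}. It confines a cluster for almost $L^{d+1}$ steps, using a volume only slightly larger than $L^d$.

\begin{proposition}\label{prop:brake}
Let $\varepsilon>0$. For every large power of two $L$, there is a configuration in a cube of side at most $L^{1+\varepsilon}$, called a \emph{brake}, with the following properties. It consists of a \emph{frame}, which is a cluster containing the boundary of the cube, and of other, \emph{loose} clusters.

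Suppose the brake is part of a configuration of at most $L^{(d+1-\varepsilon)/\beta}$ particles, in which the frame may belong to a larger cluster. Let $X$ be the displacement of the frame. Let $\zeta$ be the first time after $|X|$ reaches $L/2$ at which the frame's cluster merges with a cluster from outside the brake. Then w.o.p.\ $|X|\le3L$ up to time $t\wedge\zeta$. Moreover, w.o.p.\ no loose cluster of the brake joins the frame by time $t$ unless $|X|$ has reached $L/2$.
\end{proposition}

The plan is to install new screens, slightly further out, whenever $X$ comes close to $u^+$ or $u^-$. An installation needs about $L^{d-1}$ mergers, during which $X$ must stay near the corner. We enforce this with a bounded number of traps. Each trap holds $X$ while the frame collects the parts of a stronger trap, and the last one holds $X$ while the frame collects the new screens.

\subsection{The construction}
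Let $\rho$ be a power of two of order $L^{\delta}$, where $\delta>0$ is small in terms of $d$ and $\varepsilon$. Let $w$ be a power of two of order $\rho^{1+1/d}$. Take $\sigma,q$ as in Section \ref{sec:walk} and $\mu$ as in Lemma \ref{lem:anchor}. Put
\[
J=w^{2C_1+d+3},\qquad R_k=(10^4d)^k\rho,\qquad N_k=\lceil\rho^{\gamma/2}\rceil^{k-1},
\]
where $C_1=C_1(d)$ is fixed in Section \ref{sec:free}. Let $\kappa$ be minimal with $N_\kappa\ge JL^{d-1}$, and put $\Theta=3dR_{\kappa-1}$. The number $\kappa$ stays bounded as $L\to\infty$. So $R_\kappa=O(\rho)$, and the scales satisfy
\[
H\ll\rho\ll\sigma\ll q\ll w,
\]
with each ratio at least a power of $L$.

The successive positions of $u^+$ will be $u_n=(L+nw)(1,\dots,1)$, for $0\le n\le L/w$. We describe the equipment for this corner and its $d$ faces. The equipment for $u^-$ is its mirror image. Write $s(x)=x_1+\dots+x_d$.

\medskip\noindent\textbf{Columns.}
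A \emph{piece} is a cluster of size $O(\mu)$ with a \emph{plate}, from which a vertical rod of length $\Gamma=C\mu$ hangs down. The lower end of the rod is its \emph{foot}, and an anchor is built into its middle third.

A \emph{column with offset $b$} consists of identical pieces $P_0,\dots,P_{L/w}$, where $P_n$ is said to be of generation $n$. In their \emph{stacked positions} they are vertical translates of each other, with the foot of $P_{n+1}$ one site above the plate of $P_n$. The piece $P_0$ belongs to the frame and carries no loose clusters. The piece $P_{n+1}$ is loose, and starts at its stacked position translated by $u_n+be_d$. We say that a loose cluster \emph{docks} when it joins the frame's cluster.

\medskip\noindent\textbf{Tiles.}
Each screen of a barrier of multiplicity $J$ is supplied by columns with offset $R_\kappa/2$, whose pieces are called \emph{tiles}. We describe them for the top face, in the coordinates used for screens. For the other faces, permute the coordinates.

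Each index $z$ has two columns. Their plates are horizontal $(d-1)$-dimensional cubes of radius $6w$, at height $-2H$. The first plate is centred at $-wz/2$, carries block $z$, and has its rod at $-wz/2+5we_1$. The second is centred at $wz/2$, below grain $z$, and has its rod at $wz/2-5we_1$. If $|z|\le13$, we use instead a single column with plate $[-13w,13w]^{d-1}$, carrying the block and the first rod.

All indices lie in one orthant, so distinct indices of a screen satisfy $|z+z'|\ge|z-z'|\ge100$. Hence the plates of one generation are more than $w$ apart. Every rod is at horizontal distance at least $3w$ from all blocks and grains.

The \emph{barrier grains} of generation $n$ are placed so that, together with the stacked tiles of generation $n$, they form screens for $u^+=u_n$. One generation has at most $N_\kappa$ tiles and barrier grains in total.

\medskip\noindent\textbf{Roots and children.}
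For each \emph{stage} $1\le k<\kappa$ there are $N_k$ columns with offset $-\Theta+R_k/2$, whose pieces are called \emph{roots}. The plate of a root is a translate of the tilted set
\[
\{x:s(x)\in\{-1,0\},\ |x|\le3R_\kappa\},
\]
with the rod hanging from its centre. The stacked plates of one generation, for all stages, have the same value of $s$ at their centres. These columns are at horizontal distance at least $10\Gamma$ from each other.

The middle third of the rod of a stage $k$ root carries $\rho^{d-1+\gamma}$ \emph{pins}, at distance $100R_\kappa$ from each other and from the anchor. A pin is a shaft of length $20R_k$ in direction $e_1$, with a vertical crossbar of length $12R_k$ centred at its free end.

Around each pin of a loose root sits a separate loose cluster, a \emph{child}. It begins with a hollow cube of radius $10R_k$ centred at the free end of the pin, with a hole of radius $3R_k$ where the shaft passes through. It continues in direction $e_1$ with a row of $\rho^{1+\gamma}$ hollow cubes of radius $R_{k+1}$, and ends with an anchor. At the centre of each of the cubes of radius $R_{k+1}$ lies a \emph{trap grain} of stage $k$.

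Roots and children have size and diameter $O(\mu)$, and each root comes with $\mu\rho^\gamma$ trap grains. We take the constant in $\Gamma$ so large that the children lie between the foot and the plate in the value of $s$, with margin $\mu$. A pin and its child are interlocked:
\begin{equation}\label{eq:lock}
\begin{gathered}
\text{they cannot touch while their relative displacement is less than $3R_k$,}\\
\text{and they merge before it reaches $10R_k$.}
\end{gathered}
\end{equation}
Indeed, the shaft cannot leave the hole sideways, the free end cannot cross the far wall, and the crossbar cannot pass through the hole.

\medskip\noindent\textbf{The frame.}
Each screen, with all its generations, has its own cubic chamber. The roots of each corner share one more chamber. The walls of a chamber are at distance at least $20L$ from its contents, except that the rods of generation $0$ are extended downwards to the wall. The frame consists of a solid cube with these chambers removed, together with the pieces of generation $0$. The number of chambers is at most $\rho^{C(d)}$, and their sides are at most $L\rho^{C(d)}$. So the brake fits into a cube of side $L^{1+\varepsilon}$ if $\delta$ is small.

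\subsection{One renewal}
By Lemma \ref{lem:anchor}, we may assume that each tile, root and child stays within $\rho$ of its initial position until it merges with something other than its anchor grains. Consecutive loose pieces of a column are shifted by $w(1,\dots,1)$ relative to being stacked. Barrier grains are at distance at least $R_\kappa/3$ from loose tiles. Together with \eqref{eq:lock}, this shows that loose clusters never touch each other, except inside anchors.

Say that generation $n$ is \emph{installed} if the following hold.
\begin{itemize}
\item All pieces and children of generations at most $n$ have docked, and so have all their anchor and trap grains. All barrier grains of generations less than $n$ have docked on tiles of their own generation. Nothing of a later generation than $n$ has docked.
\item Relative to the frame, each tile of generation $n$ is within $3R_\kappa$ of its stacked position, at exactly its stacked height.
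\item Relative to the frame, each root of generation $n$ is within $R_\kappa$ of its stacked position, at exactly its stacked value of $s$.
\end{itemize}
Generation $0$ is installed at the start. The tiles and barrier grains of an installed generation $n$ form screens for $u^+=u_n$.

Suppose generation $n$ is installed, write $u=u_n$, and let $X\le u$ coordinatewise. Comparing values of $s$, we see that the frame can touch nothing loose in the root chamber unless $s(X)\ge s(u)-\Theta$. This inequality forces $|X-u|\le\Theta$. Whenever $|X-u|\le R_\kappa/2$, each loose root of generation $n+1$ can touch only the plate in its own column, and only with its foot. A stage $k$ root therefore docks at exactly its stacked value of $s$. It does so at a moment when
\begin{equation}\label{eq:dock}
|s(X)-(s(u)-\Theta+R_k/2)|\le d\rho,
\end{equation}
and $s(X)$ cannot pass this range before it has docked.

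In particular, the first root to dock is the single root of stage $1$. This event starts a \emph{renewal}. Let $x_*$ be the value of $X$ at that moment. Then
\begin{equation}\label{eq:star}
x_*\le u,\qquad|x_*-u|\le\Theta,\qquad\max_i(u^i-x_*^i)\ge2R_{\kappa-1}.
\end{equation}
The renewal ends when $|X-u|$ reaches $2R_\kappa$.

\begin{lemma}\label{lem:renew}
With overwhelming probability, generation $n+1$ is installed when the renewal ends, and none of its barrier grains has been absorbed.
\end{lemma}

\begin{proof}
We divide the proof into four steps.

\medskip\noindent\textbf{Step 1: the screens.}
Throughout the renewal, $|X-u|\le2R_\kappa\ll w$. So each remaining barrier grain $z$ of generation $n$ lies above a plate. It lies above block $z$ if $|z|\le1$, and is far from the sides of all blocks. A grain of the face with normal $e_i$ can therefore block only a step $+e_i$, and only when $X^i\ge u^i-2H$. It is absorbed before $X^i$ reaches $u^i+2H$, far from the other grains and from the feet of the new tiles.

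A new tile of that face can touch only the plate in its own column, and only with its foot. So it docks at exactly its stacked height, at a moment when $|X^i-u^i-R_\kappa/2|\le\rho$. The coordinate $X^i$ cannot pass this range before the tile has docked.

Call the new tiles the pieces of stage $\kappa$. We prove by induction on $k\le\kappa$ that w.o.p.
\begin{equation}\label{eq:stage}
\text{all new pieces of stage $k$ dock before $|X-x_*|$ exceeds $1.01R_k$.}
\end{equation}
For $k=1$ this holds by the definition of $x_*$.

\medskip\noindent\textbf{Step 2: the trap is set.}
Let $k\ge2$ and $R=R_k$. Consider the first time at which $|X-x_*|\ge R/(4d)$. By \eqref{eq:stage} for the earlier stages and \eqref{eq:lock}, all children of stages less than $k$ have docked, at values of $X$ within $12R_{k-1}$ of $x_*$. Hence all anchor grains of these stages have been absorbed, and so have all trap grains of stages less than $k-1$. No piece of stage $k$ has docked, by \eqref{eq:dock} or Step 1.

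None of the $N_{k-1}\mu\rho^\gamma$ trap grains of stage $k-1$ has been absorbed. Each is alone in a hollow cube of radius $R$ that now moves with the frame. Such a grain can block a step $\pm e_i$ only when $\pm(X^i-x_*^i)\ge0.99R$. As long as one of them remains, $|X-x_*|\le1.01R$. In this range the frame touches no child of stage $k$ and no piece of a later stage.

Put $I=2N_k\mu$ and $T=IR\ell$. Follow the walk from the time above for $T$ steps. Stop earlier if all pieces of stage $k$ have docked or all these trap grains are gone. Call a blocked step \emph{regular} if it absorbs one of these trap grains, or if $k<\kappa$ and it absorbs a barrier grain. Every other blocked step absorbs a piece of stage $k$, one of its anchor grains, or, if $k=\kappa$, a barrier grain. So at most $I$ blocked steps are irregular.

\medskip\noindent\textbf{Step 3: the trap holds.}
Let $o=x_*-\frac R2(1,\dots,1)$ and $U=\|X-o\|_2^2=O(R^2)$. An attempted step $\xi$ would change $U$ by $2(X-o)\cdot\xi+1$. By Azuma's inequality, w.o.p.\ the sum of these quantities over all our steps is at most $T+CR\sqrt{T\ell}$.

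A regular blocked step cancels an increase of $U$ by at least $R/2$. For barrier grains this uses $X^i\ge u^i-2H\ge x_*^i-2H$. An irregular one cancels a change of size at most $CR$. The number of regular blocked steps is therefore at most
\[
C\bigl(R+T/R+\sqrt{T\ell}+I\bigr)\le CI\ell\le CN_{k-1}\mu\rho^{\gamma/2}\ell.
\]
There are w.o.p.\ at least $\frac12e^{-t}N_{k-1}\mu\rho^\gamma$ quiet trap grains, so they are not exhausted.

\medskip\noindent\textbf{Step 4: the pieces dock.}
Suppose that some piece of stage $k$ is still loose after the $T$ steps. Split these steps into runs of length $R^2$. With overwhelming probability at least $cI\ell/R$ runs are climbs. At most $100dI/R$ runs contain more than $R/(100d)$ irregular blocked steps. So some climb contains at most that many.

During this climb, for each $i$, some step $+e_i$ is a regular blocked step, since otherwise $X^i$ would gain $9R$. After the last such step, $X^i$ loses at most $R/(50d)$.

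If $k=\kappa$, the climb thus ends with $X^i\ge x_*^i+0.9R$ for all $i$. By Step 1 and \eqref{eq:star}, all tiles have then docked. If $k<\kappa$, it ends with
\[
X^i\ge\min(x_*^i+0.99R,\ u^i-2H)-R/(50d)\qquad\text{for all }i.
\]
By \eqref{eq:star}, this gives $s(X)\ge s(x_*)+0.9R$. By \eqref{eq:dock}, all roots of stage $k$ have then docked. In both cases we have a contradiction, which proves \eqref{eq:stage}.

\medskip
By \eqref{eq:star} and \eqref{eq:stage}, all new pieces dock within the required distance of their stacked positions. The old barrier grains are absorbed before the tiles dock. The remaining anchor and trap grains are absorbed before $|X-u|$ reaches $2R_\kappa$. The new barrier grains and generation $n+2$ stay at distance at least $w/2$ from the frame's cluster.
\end{proof}

\subsection{Between renewals}\label{sec:free}

\begin{proof}[Proof of Proposition \ref{prop:brake}]
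While $|X|\le L/2$, the frame touches no loose cluster of the brake. This proves the last assertion. From the first time at which $|X|=L/2$, the evolution alternates between \emph{free phases} and renewals. We stop it at time $t\wedge\zeta$, when the barrier ceases to be intact in a free phase, when the conclusion of Lemma \ref{lem:renew} fails, or at the end of free phase number $L/w$.

In a free phase, let $\Lambda$ be the cube whose corners $u^\pm$ belong to the installed generations. Its side is in $[2L,4L]$. A renewal at one corner does not affect the screens of the other corner, so Lemma \ref{lem:barrier} applies and $X$ is admissible. The phase begins at distance at least $w/2$ from both corners. By \eqref{eq:dock} it ends within $\Theta<q$ of a corner, and it ends before $X$ comes within $2\rho$ of either one.

Suppose $X$ is within $2q$ of $u^+$. There are no blocked steps of type (b) near this corner. So if $\rho\le R\le q$ and $X$ is within $2R$ of $u^+$, a climb of size $R$ brings it within $2H+R/100\le R$ of $u^+$, unless the phase ends first. Consecutive climbs of sizes $q,q/2,q/4,\dots$, down to a size in $[\rho,2\rho)$, therefore start a renewal at $u^+$. They take at most $2q^2$ steps and have probability at least $w^{-C_1}$. This defines $C_1=C_1(d)$. The same holds at $u^-$.

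By Lemma \ref{lem:walk}(2), w.o.p.\ each free phase lasts at most $w^{C_1+1}T_0$ steps. By Lemma \ref{lem:walk}(3), w.o.p.\ each generation serves in at most $w^{C_1+1}$ free phases. By Lemma \ref{lem:walk}(1), for each face, generation and index $z$, at most $w^{2C_1+d+2}=J/w$ steps in free phases absorb a grain $z$. This is fewer than the number of quiet grains $z$. So w.o.p.\ the barrier stays intact in all free phases. By Lemma \ref{lem:renew}, w.o.p.\ no renewal fails.

By Lemma \ref{lem:walk}(3) again, completing $L/w$ free phases takes w.o.p.\ at least $(L/w)^{d+1}/(2\ell)$ steps. On the other hand, the frame makes w.o.p.\ at most $\ell L^{d+1-\varepsilon}$ steps by time $t$, which is fewer if $\delta$ is small. So the evolution is stopped only at $t\wedge\zeta$, and until then $|X|\le3L$.
\end{proof}

\section{A starting configuration without blowup}\label{sec:start}

Choose $\eta\in(0,1/10)$ with $d\beta<(1-3\eta)(d+1-\eta/2)$, and use brakes with $\varepsilon=\eta/2$. Let $D_0$ be large and $D_{k+1}=D_k^2$. A \emph{$k$-cell} is a configuration in a cube of side $D_k$, defined recursively. A $0$-cell consists of grains, placed independently with probability $p'$.

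To define a $(k+1)$-cell, put $D=D_{k+1}$ and $S=\lfloor D^{1-2\eta}\rfloor$. Let $L_0$ and $L_1$ be powers of two of orders $D^{1-3\eta}$ and $D^{1-\eta}$. Leave a vacant rim of width $4L_1$ along the boundary of the cube. Inside it, place a \emph{small brake} with $L=L_0$ and a \emph{large brake} with $L=L_1$. Tile the rest, as far as possible, with hollow cubes of side $S$, called \emph{holds}, and fill the leftover space solidly. The two frames, the walls of the holds and the filling form one cluster, the \emph{hull}. In each hold leave a vacant rim of width $4L_0$, and tile the rest, as far as possible, with independent $k$-cells.

The $k$-cells cover all but a fraction $CD^{-\eta/2}$ of the $(k+1)$-cell. The small brake has side at most $S$. Since $D^{d\beta}\le L_0^{d+1-\varepsilon}$, Proposition \ref{prop:brake} applies to both brakes.

\begin{lemma}\label{lem:cell}
Run the dynamics from a single $(k+1)$-cell. Up to time $t$, the following hold with overwhelming probability as $D\to\infty$.
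\begin{enumerate}
\item No particle visits the boundary of the cell.
\item For each $k$-cell in it, no particle of that $k$-cell visits its boundary, and no other particle comes within distance $1$ of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell=\lceil\log^2D\rceil$. We first show that w.o.p.\ the hull absorbs everything in the holds and in the small brake before it has moved by $L_1/2$. By Proposition \ref{prop:brake}, the loose clusters of the large brake take no part until then. Each other particle is enclosed in a cube of side at most $S$ that moves with the hull. So over any time interval, its displacement differs from that of the hull by at most $S$.

Divide time into rounds, each ending when the hull has moved by a further $S\ell^2$. Consider two of the clusters present at the start of a round, possibly including the hull. Until one of them merges, the difference of their displacements is a simple random walk indexed by their rings. With overwhelming probability such a walk exceeds $2S$ within $S^2\ell$ rings, during which neither cluster moves by more than $S\ell$. But the difference cannot exceed $2S$, and completing the round requires both clusters to move by at least $S\ell^2-S$.

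So in each completed round all clusters but at most one take part in a merger. Their number drops from $N$ to at most $(N+1)/2$. After $\ell$ rounds only the hull is left, and it has moved by at most $S\ell^3<L_1/2$.

From then on nothing remains outside the large brake for the hull to merge with. By Proposition \ref{prop:brake}, the hull moves by at most $3L_1$ up to time $t$. It encloses all other particles, so (1) follows.

For (2), apply (1) to each of the at most $D^d=D_k^{2d}$ many $k$-cells, run in isolation. With overwhelming probability none of their particles visits the boundary of its $k$-cell. On this event the $k$-cells evolve as in isolation, and do not touch the hull, as long as the hull has moved by at most $3L_0+1$. The loose clusters of the large brake do not join the hull during this time either. So Proposition \ref{prop:brake}, for the small brake, keeps the hull within $3L_0$ up to time $t$.
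\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noblow}]
Tile $\Z^d$ with independent $m$-cells, apply a uniform shift, and mark the positions of all cells of levels at most $m$. Let $\nu$ be a subsequential weak limit as $m\to\infty$. It is stationary, and its marked cells are nested and have the structure above. The origin lies in no $k$-cell with probability at most
\[
\theta_k=C\sum_{j>k}D_j^{-\eta/2}.
\]
It lies within a fixed distance of the boundary of its $k$-cell with probability $O(1/D_k)$. Both bounds are summable. So almost surely every finite set lies in a single $k$-cell for all large $k$. In particular, all initial clusters are finite.

For a local function, the variance of its average over a $k$-cell tends to zero, since the $0$-cells are independent. The $k$-cells cover a set whose density tends to $1$ in probability. Hence every ergodic average is almost surely constant, and $\nu$ is ergodic. Its density is $\theta'+(1-\theta)p'$, where $0\le\theta'\le\theta\le\theta_0$ do not depend on $p'$. Take $D_0$ so large that $\theta_0<\min(p,1-p)$. We can then choose $p'$ to make the density equal to $p$.

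To construct the process, give each finite set of labels $\cC$ an independent Poisson clock of rate $|\cC|^{-\alpha}$, with marks for the direction and the choice of edge. This clock is used whenever $\cC$ is a cluster. The clocks define the isolated evolutions of all cells simultaneously.

Fix $t\in\mathbb N$ and a site. By the Borel--Cantelli lemma, almost surely conclusion (2) of Lemma \ref{lem:cell} holds for the $(k+1)$-cell containing this site, for all large $k$. For these $k$, the $k$-cell containing the site evolves up to time $t$ inside every larger cell exactly as it does in isolation. No particle enters or leaves it.

The isolated evolutions therefore stabilize locally as $k\to\infty$. Their limit is a c\`adl\`ag process that is adapted to the clocks, follows the rules of the model, and is translation invariant. At time $t$, every cluster is contained in a cell and hence is finite. Since $t$ was arbitrary, $\nu$ has no blowup.
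\end{proof}

\end{document}
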